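\documentclass[12pt,reqno]{amsart}
\usepackage{amsmath,amsthm,amsfonts,amssymb}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\DeclareMathOperator{\tr}{tr}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cC}{\mathcal{C}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cP}{\mathcal{P}}
\newcommand{\cT}{\mathcal{T}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\LL}{\mathrm{L}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\ft}{\mathfrak{t}}

\begin{document}

\title[Generalized paraproducts for arbitrary graphs]
{Generalized paraproducts associated with arbitrary graphs in the full range of exponents}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We prove $\LL^p$ estimates, in the whole open simplex of H\"older exponents, for two-dimensional generalized paraproducts associated with arbitrary finite graphs. This removes from a theorem of Kova\v{c} both the restriction on the exponents and the assumption that the graph is bipartite. For all dyadic forms of this type we also determine the range of sparse bounds, up to its boundary. The proof combines Bellman functions built from determinants of Schur products with the combinatorics of fractional matchings.
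\end{abstract}

\maketitle

\section{Introduction and formulation of the results}

The \emph{twisted paraproduct} arose in the work of Demeter and Thiele \cite{DT} on the two-dimensional bilinear Hilbert transform. Its first bounds are due to Kova\v{c} \cite{K12}, and an argument of Bernicot \cite{Be} enlarges their range. In \cite{K11} Kova\v{c} attached a similar dyadic form to every bipartite graph, with a function $F_e$ on each edge and Haar wavelets at some selected vertices. His main theorem states that, if one bipartition class contains two selected vertices, then the form is bounded by $\prod_e\|F_e\|_{\LL^{p_e}}$ whenever $\sum_e 1/p_e=1$ and $d_e<p_e<\infty$. Here $d_e$ is the size of the larger class in the connected component of $e$. Two problems are left open in \cite[Section 6]{K11}: to find the full range of exponents, and to treat graphs that are not bipartite.

Later work includes a T(1) theorem for bipartite graphs by Kova\v{c} and Thiele \cite{KT}, and sparse bounds by Stip\v{c}i\'{c} \cite{St} and by Durcik, Slav\'ikov\'a, and Thiele \cite{DST}. These results keep restrictions on the exponents of the same kind. Among non-bipartite graphs, attention has centered on the triangle. Its dyadic form was studied by Kova\v{c}, Thiele, and Zorin-Kranich \cite{KTZ}. The continuous and dyadic triangular forms were recently bounded at the exponents $(3,3,3)$ in the OpenAI preprints \cite{O1}, \cite{O2}, and Li, Liu, Wang, and Wu \cite{LLWW} extended the continuous estimate to the open H\"older simplex. In this paper we obtain the open simplex for every graph.

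\smallskip
Fix an integer $q\geq2$ and put $\mathbb{Z}_q=\{0,\ldots,q-1\}$. Let $\cC$ be the collection of $q$-adic squares in $\mathbb{R}_+^2=[0,\infty)^2$. Let $G=(V,E)$ be a finite simple graph with at least two edges and no isolated vertices. Each vertex carries a map $\ell_v\colon\mathbb{Z}_q^2\to\mathbb{Z}_q$ with $\ell_v(0,0)=0$, and we require that
\begin{equation}\label{eq:trans}
(\ell_u,\ell_v)\text{ is a bijection of }\mathbb{Z}_q^2\text{ whenever }uv\in E.
\end{equation}
Applying $\ell_v$ digit by digit gives a map $\pi_v\colon\mathbb{R}_+^2\to\mathbb{R}_+$. Up to null sets, it sends each $Q\in\cC$ onto a $q$-adic interval $I_v(Q)$ with the same side length. For an edge $e=uv$ the map $(\pi_u,\pi_v)$ preserves measure and permutes $\cC$, sending $Q$ to $Q_e:=I_u(Q)\times I_v(Q)$. We write $[F_e]_Q$ for the average of $F_e$ over $Q_e$, and $\mu^v_Q$ for normalized Lebesgue measure on $I_v(Q)$.

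Choose a set $S\subseteq V$ of \emph{selected} vertices. For $v\in S$ fix a nonzero function $h_v\colon\mathbb{Z}_q\to[-1,1]$ with sum zero, and for $v\notin S$ put $h_v\equiv1$. Let $h^v_Q$ be equal to $h_v(i)$ on the $i$-th child of $I_v(Q)$. For bounded, compactly supported, measurable functions $\mathbf{F}=(F_e)_{e\in E}$ define
$$
\cA_Q(\mathbf{F}):=\int\prod_{uv\in E}F_{uv}(x_u,x_v)\prod_{v\in V}h^v_Q(x_v)\,d\mu^v_Q(x_v).
$$
The \emph{generalized paraproduct} is the form $\sum_{Q\in\cC}|Q|\,\cA_Q(\mathbf{F})$. We estimate it through the absolute sums
$$
\Lambda_{\cT}(\mathbf{F}):=\sum_{Q\in\cT}|Q|\,|\cA_Q(\mathbf{F})|,\qquad\cT\subseteq\cC .
$$
Constants implicit in $\lesssim$, and constants denoted by $c$, depend only on $G$, $q$, and the exponents. They may change from line to line.

\begin{theorem}\label{thm:main}
Let $1<p_e<\infty$ and $\sum_{e\in E}1/p_e=1$. The estimate
\begin{equation}\label{eq:main}
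\Lambda_{\cC}(\mathbf{F})\lesssim\prod_{e\in E}\|F_e\|_{\LL^{p_e}(\mathbb{R}_+^2)}
\end{equation}
holds if and only if $S$ is not contained in an edge of $G$.
\end{theorem}

For bipartite graphs this cancellation condition already appears in \cite{KT}. The following instances show the scope of the definition.

\smallskip\noindent\emph{Bipartite graphs.} Take $q=2$, and let $\ell_v(i,j)$ be $i$ on one class and $j$ on the other. These are the forms of \cite{K11} on one quadrant. Different quadrants do not interact, so Theorem \ref{thm:main} gives \cite[Theorem 1.1]{K11} with every $d_e$ replaced by $1$.

\smallskip\noindent\emph{General dyadic forms.} For $q=2$ there is exactly one more choice, $\ell_v(i,j)=i+j\bmod2$. The graphs that carry dyadic forms are therefore the $3$-colorable ones. The triangle with $S=V$ is the dyadic triangular Hilbert transform of \cite{KTZ}, \cite{O2}.

\smallskip\noindent\emph{Arbitrary graphs.} For prime $q$ there are $q+1$ pairwise non-proportional linear forms on $\mathbb{Z}_q^2$. Thus every finite graph, for instance every complete graph, occurs once $q$ is large.

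\smallskip
Theorem \ref{thm:main} comes from a stronger local statement. A \emph{fractional matching} is a vector $\theta\in[0,1]^E$ with $\sum_{e\ni v}\theta_e\leq1$ for all $v$. We call $G$ \emph{locally bipartite} if the neighbors of each vertex induce a bipartite graph. This is automatic for $q=2$. Let $\cP$ be the set of all fractional matchings if $G$ is locally bipartite, and otherwise the convex hull of the indicator vectors of matchings. A collection $\mathcal{S}\subseteq\cC$ is \emph{sparse} if its squares $Q$ contain pairwise disjoint sets of measure at least $|Q|/2$.

\begin{theorem}\label{thm:sparse}
Suppose that $S$ is not contained in an edge, and let $1\leq d_e<\infty$. The bound
\begin{equation}\label{eq:sparse}
\Lambda_{\cC}(\mathbf{F})\lesssim\sup_{\mathcal{S}\ \mathrm{sparse}}\ \sum_{Q\in\mathcal{S}}|Q|\prod_{e\in E}\big[|F_e|^{d_e}\big]_Q^{1/d_e}
\end{equation}
holds if some $\theta\in\cP$ satisfies $1/d_e<\theta_e$ for all $e$. In particular, for locally bipartite graphs, and so for all dyadic forms, it holds whenever
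$$
\sum_{e\ni v}\frac1{d_e}<1\quad\text{for every }v\in V.
$$
For any graph, \eqref{eq:sparse} fails if one of these sums exceeds $1$.
\end{theorem}

We use the scheme of Bellman functions on trees from \cite{K11}. The idea of a spectral energy that is convex in both the row and the column measure, and of averaging over children conditionally on one interval, is from \cite{O1}, \cite{O2}. Resolvents at several scales and slowly changing classes of row densities are used for the triangle in \cite{LLWW}. Proposition 3.1 of that paper is the closest predecessor of our Proposition \ref{prop:tree}.

In a general graph many functions meet at a vertex. This leads to \emph{products} of Gram kernels, which are not martingales, and to measures that depend on a neighboring variable. Section \ref{sec:bellman} deals with these two difficulties. Sections \ref{sec:tree} and \ref{sec:complete} prove the theorems, Section \ref{sec:example} follows the argument through an example, and Section \ref{sec:remarks} discusses further exponents and what remains open.

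\section{Bellman functions built from determinants}\label{sec:bellman}

Let $X$ be a finite set with a measure $m$ of total mass $|m|$. A \emph{kernel} is a real symmetric function on $X\times X$, and it acts as an integral operator on $\LL^2(m)$. Inequalities between kernels or operators are meant in the sense of quadratic forms. In them a scalar stands for a multiple of the identity, while $\one$ is the kernel identically equal to $1$. Juxtaposition is composition, and $B\circ C$, $B^{\circ n}$ are pointwise products. By Schur's product theorem, $\circ$ preserves positivity and is increasing in each positive factor. Consequently
\begin{equation}\label{eq:schur}
\|B\circ C\|\leq\|B\|\max_xC(x,x)\qquad\text{for }B,C\geq0 .
\end{equation}

Fix $h\colon X\to[-1,1]$, regarded as a multiplication operator. Note that $\tr(UhU'h)$ is nonnegative and increasing in $U,U'\geq0$. For $B\geq0$ and $\tau>0$ put
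\begin{gather*}
\cF_\tau(m,B):=\tr B-\tau\log\det(1+B/\tau),\\
R_\tau(B):=B(B+\tau)^{-1},\qquad N_\tau(m,B):=\tau\tr\big(R_\tau(B)hR_\tau(B)h\big).
\end{gather*}

\begin{lemma}\label{lem:matrix}
\begin{itemize}
\item[(a)] We have $0\leq\cF_\tau\leq\tr B$, and $\cF_\tau$ is convex and increasing in each of $m$ and $B$. For $Y\subseteq X$,
$$\cF_\tau(m,B)\leq\cF_\tau(\one_Ym,B)+\int_{X\setminus Y}B(x,x)\,dm(x).$$
\item[(b)] $N_\tau(m,B)\leq\cF_\tau((1+h)m,B)+\cF_\tau((1-h)m,B)-2\cF_\tau(m,B)$.
\item[(c)] If $B+D\geq0$ and $\widehat D=(B+\tau)^{-1/2}D(B+\tau)^{-1/2}$, then
$$\cF_\tau(m,B+D)-\cF_\tau(m,B)-\tr(R_\tau(B)D)=\tau\tr\big(\widehat D-\log(1+\widehat D)\big)\geq0 .$$
\item[(d)] $R_\tau$ is increasing. If $0\leq U\leq b$ and $U\leq bB/\tau$, then $U\leq2bR_\tau(B)$. If $0\leq L\leq\tau$, then $R_\tau(B+L)\leq3R_\tau(B)+2L/\tau$.
\end{itemize}
\end{lemma}

\begin{proof}
Write $B(x,x')=\langle g(x),g(x')\rangle$. The operator $B$ has the same nonzero eigenvalues as $\widetilde B=\int g\otimes g\,dm$, which is linear in $m$. Part (a) follows because $\log\det$ is concave and increasing and $t-\tau\log(1+t/\tau)$ is increasing. With
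$$H=(\widetilde B+\tau)^{-1/2}\Big(\int h\,g\otimes g\,dm\Big)(\widetilde B+\tau)^{-1/2},$$
the right side of (b) is $-\tau\log\det(1-H^2)\geq\tau\tr H^2=N_\tau(m,B)$. Part (c) is multiplicativity of the determinant.

In (d), monotonicity holds because inversion reverses order. For $b=1$ it gives $U\leq2U(1+U)^{-1}\leq2R_\tau(B)$, and general $b$ follows by scaling. Finally, with $R=R_\tau(B)$, convexity of inversion gives
$$R_\tau(B+L)\leq R+\tau^{-1}(1-R)L(1-R)\leq R+2\tau^{-1}(L+RLR)\leq3R+2L/\tau.\qedhere$$
\end{proof}

We use the terminology of \cite{K11}. A \emph{tree} is a finite collection $\cT\subseteq\cC$ that has a largest square $Q_\cT$, its root, and contains every square lying between two of its members. Its \emph{leaves}, which form $\cL(\cT)$, are the children of its members that are not in $\cT$. Let $\EE$ denote the average over the $q^2$ children $Q'$ of $Q$, and put $\Box\cB_Q=\EE\cB_{Q'}-\cB_Q$. Telescoping gives
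\begin{equation}\label{eq:telescope}
\sum_{Q\in\cT}|Q|\,\Box\cB_Q\leq b\,|Q_\cT|\qquad\text{if }0\leq\cB\leq b\text{ on }\cT\cup\cL(\cT).
\end{equation}

A tree $\cT_0\subseteq\cT$ is \emph{large} if it has the same root and the squares of $\cT\setminus\cT_0$ cover at most half of that root. Summing a geometric series yields the following \emph{restarting principle}. Let $\beta_Q\geq0$. Suppose that, for every $Q_0\in\cT$, the tree $\{Q\in\cT:Q\subseteq Q_0\}$ has a large subtree on which $\sum|Q|\beta_Q\leq b|Q_0|$. Then $\sum_{Q\in\cT}|Q|\beta_Q\leq2b|Q_\cT|$.

\smallskip
For the rest of this section fix a tree $\cT$, a vertex $v\in S$, and $n=|V|$. Abbreviate $I_v(Q)$, $\mu^v_Q$, $h^v_Q$ to $I_Q$, $\mu_Q$, $h$. All functions and kernels will be constant on $q$-adic cells of a fixed size, smaller than the leaves, so the intervals can be treated as finite sets. We have $(1\pm h)\mu_Q=\EE\,(1\pm h|_{I_{Q'}})\mu_{Q'}$, and these are convex combinations. Hence parts (a) and (b) of Lemma \ref{lem:matrix} give, for any function $\rho\geq0$,
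\begin{equation}\label{eq:gap}
\EE\cF_\tau(\rho\mu_{Q'},B)-\cF_\tau(\rho\mu_Q,B)\geq\tfrac12N_\tau(\rho\mu_Q,B).
\end{equation}

The families below are indexed by $\cT\cup\cL(\cT)$. Let $\Theta\geq2$, and fix weights $\rho_Q\geq1$ on $I_Q$ such that $\rho_{Q'}\geq\rho_Q$ on $I_{Q'}$ and such that $m_Q:=\rho_Q\mu_Q$ satisfies $|m_Q|\leq\Theta$.

A family of positive kernels $C_Q$ on $I_Q$ with $C_Q(x,x)\leq\Theta$ is \emph{$\Theta$-admissible} if there are kernels $D_{Q'}$ on $I_{Q'}$ and integer-valued functions $0\leq\gamma_Q\leq\Theta$, called the \emph{counter}, such that for every $Q\in\cT$:
\begin{itemize}
\item[(A1)] $0\leq C_Q+D_{Q'}\leq qC_Q$ on $I_{Q'}$;
\item[(A2)] the $D_{Q'}$ sum to zero over the children $Q'$ with any prescribed $I_{Q'}$;
\item[(A3)] $\gamma_{Q'}\geq\gamma_Q$, and $C_{Q'}\geq C_Q+D_{Q'}$ on the set $\{\gamma_{Q'}=\gamma_Q\}$.
\end{itemize}
In other words, the family is a submartingale except that each row may be changed at will a limited number of times.

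\begin{proposition}\label{prop:product}
If $(C_Q)$ is $\Theta$-admissible and $\tau>0$, then
$$\sum_{Q\in\cT}|Q|\,N_\tau(m_Q,C_Q^{\circ n})\lesssim\Theta^c\log(2+1/\tau)\,|Q_\cT| .$$
\end{proposition}

\begin{proof}
For $l\in\{1,n\}$ and $s>0$ consider
$$\cB^{l,s}_Q:=\cF_s(m_Q,C_Q^{\circ l})+(q\Theta)^l\int\gamma_Q\,dm_Q,\qquad0\leq\cB^{l,s}_Q\lesssim\Theta^{l+2}.$$
For a child $Q'$ write $m'=\rho_Q\mu_{Q'}$, $C=C_Q$, $D=D_{Q'}$, and $Y=\{\gamma_{Q'}=\gamma_Q\}$. By (A3) and Lemma \ref{lem:matrix}(a),
\begin{align*}
\cF_s(m_{Q'},C_{Q'}^{\circ l})&\geq\cF_s(\one_Ym',(C+D)^{\circ l})\\
&\geq\cF_s(m',(C+D)^{\circ l})-(q\Theta)^l\,m'(I_{Q'}\setminus Y).
\end{align*}
The increase of the counter pays for the last term. So \eqref{eq:gap} gives
\begin{equation}\label{eq:box}
\Box\cB^{l,s}_Q\geq\tfrac12N_s(m_Q,C^{\circ l})+\EE\big(\cF_s(m',(C+D)^{\circ l})-\cF_s(m',C^{\circ l})\big).
\end{equation}

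All operators now act on $\LL^2(m')$. Let $\lambda_i\in[0,q\Theta^2]$ be the eigenvalues of $C$, and let $D_{ij}$ be the entries of $D$ in an orthonormal eigenbasis. Put $\varepsilon=\min\{\tau,1\}^2$ and
$$\|D\|_*^2:=\sum_{i,j}\frac{D_{ij}^2}{\lambda_i+\lambda_j+\varepsilon}.$$
Take $l=1$ in \eqref{eq:box} and apply Lemma \ref{lem:matrix}(c). The linear term averages to zero by (A2), because $m'$ depends only on $I_{Q'}$. By (A1) the spectrum of $\widehat D$ lies in $(-1,q]$, where $t-\log(1+t)\gtrsim t^2$. Thus
$$\Box\cB^{1,s}_Q\gtrsim\EE\sum_{i,j}\frac{sD_{ij}^2}{(\lambda_i+s)(\lambda_j+s)}.$$
Sum over $s=\varepsilon,2\varepsilon,4\varepsilon,\ldots$ up to $3q\Theta^2$. For each $i,j$ one of these values is comparable to $\lambda_i+\lambda_j+\varepsilon$, so
\begin{equation}\label{eq:dstar}
\EE\|D\|_*^2\lesssim\sum_s\Box\cB^{1,s}_Q .
\end{equation}

Now take $l=n$ and $s=\tau$, and put $M=C^{\circ n}$, $R=R_\tau(M)$. We have
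$$(C+D)^{\circ n}-M=nC^{\circ(n-1)}\circ D+D\circ D\circ H,$$
where
$$0\leq H=\sum_{i=0}^{n-2}(n-1-i)(C+D)^{\circ i}\circ C^{\circ(n-2-i)}\lesssim C^{\circ(n-2)}.$$
By \eqref{eq:box}, Lemma \ref{lem:matrix}(c), and (A2),
$$\tfrac12N_\tau(m_Q,M)\leq\Box\cB^{n,\tau}_Q+\EE\big|\tr\big(R(D\circ D\circ H)\big)\big| .$$
In view of \eqref{eq:dstar} and \eqref{eq:telescope}, it remains to show
\begin{equation}\label{eq:cross}
\big|\tr\big(R(D\circ D\circ H)\big)\big|\lesssim\Theta^c\|D\|_*^2 .
\end{equation}

Let $Z_{ij}=D_{ij}/(\lambda_i+\lambda_j+\varepsilon)$, so that $D=D'+\varepsilon Z$ with $D'=ZC+CZ$. Since $0\leq R\leq M/\tau$, the kernel of $R$ is pointwise bounded by $\Theta^n/\tau$. Also
$$\|\varepsilon Z\|_{\mathrm{HS}}\leq\tau\|D\|_*,\qquad\|D+D'\|_{\mathrm{HS}}\lesssim\Theta\|D\|_* .$$
As $D\circ D-D'\circ D'=\varepsilon Z\circ(D+D')$, the Cauchy--Schwarz inequality allows us to replace $D$ by $D'$ on the left side of \eqref{eq:cross}.

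Write $C(x,x')=\langle g(x),g(x')\rangle$ and $H(x,x')=\langle\eta(x),\eta(x')\rangle$, and put $\dot g=Zg$. Then
$$D'(x,x')=\langle\dot g(x),g(x')\rangle+\langle g(x),\dot g(x')\rangle,\qquad\int|\dot g|^2dm'=\tr(ZCZ)\leq\|D\|_*^2 .$$
With inner products in vector-valued $\LL^2(m')$, the trace $\tr(R(D'\circ D'\circ H))$ equals
$$2\big\langle\dot g\otimes g\otimes\eta,\,R(g\otimes\dot g\otimes\eta)\big\rangle+2\big\langle\dot g\otimes\dot g\otimes\eta,\,R(g\otimes g\otimes\eta)\big\rangle .$$
The functions $|g|$ and $|\eta|$ are $O(\Theta^c)$, so the first term is acceptable by $\|R\|\leq1$. For the second term, the Gram kernel of $g\otimes g\otimes\eta$ is $C\circ C\circ H\lesssim M$. This yields the pointwise bound
$$|R(g\otimes g\otimes\eta)(x)|^2\lesssim(RMR)(x,x)\leq M(x,x)\leq\Theta^n,$$
and \eqref{eq:cross} follows.
\end{proof}

The next lemma removes the martingale part of an admissible family at a logarithmic cost. It is related in spirit to Cuculescu's construction \cite{Cu} and to the matrix Carleson embedding theorem \cite{NPTV}. Its proof is an energy increment of the kind used in \cite{FK}.

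\begin{lemma}\label{lem:majorant}
Let $(B_Q)$ be $\Theta$-admissible with counter zero, and let $k\geq2$ be an integer. There are a large subtree $\cT_0$ and a $72k^3\Theta$-admissible family $(A_Q)$, for which all the kernels $D_{Q'}$ vanish, such that
$$B_Q\leq A_Q+36k^22^{-k}\Theta\quad\text{on }\LL^2(\mu_Q)\text{ for every }Q\in\cT_0 .$$
\end{lemma}

\begin{proof}
Dividing by $\Theta$, assume $B_Q(x,x)\leq1$. Let $s$ range over the $k$ numbers $1,\frac12,\ldots,\varepsilon:=2^{1-k}$. We descend the tree carrying a partition $I_Q=X_1\cup\dots\cup X_{k+1}$ and positive kernels $A_1,\ldots,A_k$. At the root we start with $X_1=I_Q$ and $A_i=0$. A child starts with the restrictions of the final data of its parent. Let $T_{i,s}=s(A_i+s)^{-1}$ on $\LL^2(\one_{X_i}\mu_Q)$. At each square, repeat the following step for as long as it is possible for some $i\leq k$.

\begin{quote}
\emph{Step of type $i$.} Choose $s$ and a unit vector $\phi\in\LL^2(\mu_Q)$, supported in $X_i$, such that $\langle B_QT_{i,s}\phi,T_{i,s}\phi\rangle>s$. Add $s\,\phi\otimes\phi$ to $A_i$. Then move all $x\in X_i$ with $A_i(x,x)>4k$ to $X_{i+1}$.
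\end{quote}

Put $X_{\geq i}=X_i\cup\dots\cup X_{k+1}$ and
$$\Psi_i:=k\int_{X_{\geq i}}B_Q(x,x)\,d\mu_Q(x)-\sum_s\tr(B_QT_{i,s}),$$
with traces on $\LL^2(\one_{X_i}\mu_Q)$. This expression is linear and increasing in $B_Q$, and $0\leq\Psi_i\leq k\mu_Q(X_{\geq i})$. If $A_i(x,x')=\langle a(x),a(x')\rangle$, then
\begin{equation}\label{eq:ridge}
\langle T_{i,s}f,f\rangle=\min_\xi\Big(\int_{X_i}\big(f-\langle\xi,a\rangle\big)^2d\mu_Q+s|\xi|^2\Big).
\end{equation}
Hence $\tr(B_QT_{i,s})$ is concave and increasing in the measure $\one_{X_i}\mu_Q$. It is also decreasing in $A_i$.

Adding $s\,\phi\otimes\phi$ to $A_i$ subtracts
$$\frac{T_{i,s}\phi\otimes T_{i,s}\phi}{1+\langle T_{i,s}\phi,\phi\rangle}$$
from $T_{i,s}$. Removing points from $X_i$ only lowers the traces further. So a step of type $i$ increases $\Psi_i$ by at least $s/2$, while it increases $\int A_i(x,x)\,d\mu_Q$ by $s$. Steps of other types do not change $\Psi_i$, because the rows of $A_i$ vanish at points that are just entering $X_i$. In particular, the process stops at each square.

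On passing to a child, $\Psi_i$ does not decrease on average, by (A3), (A2), and convexity in the measure. Thus $\Psi_i-\frac12\int A_i(x,x)\,d\mu_Q$ starts at $0$ and does not decrease on average. Let $\EE_\cL$ denote the average of the final data over the leaves, weighted by area. Since $A_i(x,x)>4k$ on $X_{\geq i+1}$,
$$4k\,\EE_\cL\,\mu_Q(X_{\geq i+1})\leq\EE_\cL\int A_i(x,x)\,d\mu_Q\leq2\,\EE_\cL\Psi_i\leq2k\,\EE_\cL\,\mu_Q(X_{\geq i}).$$
It follows that $\EE_\cL\,\mu_Q(X_{k+1})\leq2^{-k}=\varepsilon/2$. The numbers $\mu_Q(X_{k+1})$ form a submartingale. Deleting the squares where they exceed $\varepsilon$, along with their descendants, therefore leaves a large subtree $\cT_0$.

Fix $Q\in\cT_0$ and $i\leq k$, and work on $\LL^2(\one_{X_i}\mu_Q)$. No step is possible, so $T_{i,s}B_QT_{i,s}\leq s$ for all $s$. Let $\Pi_s$ be the spectral projection of $A_i$ for $[0,2\varepsilon]$ if $s=\varepsilon$, for $(s,2s]$ if $\varepsilon<s<1$, and for $(1,\infty)$ if $s=1$. Then $\Pi_sB_Q\Pi_s\leq9s\Pi_s$. For $s<1$ this holds because $T_{i,s}\geq1/3$ on the range of $\Pi_s$, and for $s=1$ because $\|B_Q\|\leq1$. Consequently
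$$B_Q\leq k\sum_s\Pi_sB_Q\Pi_s\leq9k(A_i+\varepsilon)\quad\text{on }X_i .$$
On $X_{k+1}$ the trace of $B_Q$ is at most $\varepsilon$. Altogether,
$$B_Q\leq(k+1)\sum_{i\leq k+1}\one_{X_i}B_Q\one_{X_i}\leq A_Q+18k^2\varepsilon,\qquad A_Q:=18k^2\sum_{i\leq k}\one_{X_i}A_i\one_{X_i}.$$
We use this definition of $A_Q$ on all of $\cT\cup\cL(\cT)$. Then $A_Q(x,x)\leq72k^3$, and (A3) holds with $D_{Q'}=0$ and the counter equal to $i$ on $X_i$.
\end{proof}

We can now let the measure depend on a neighboring variable.

\begin{proposition}\label{prop:conditioned}
Let $a$ be a neighbor of $v$, let $K\geq2$, and let $0\leq F\leq K$ satisfy $\int F(x,y)\,d\mu^a_Q(y)\leq\rho_Q(x)\leq2K$. Let $(B_Q)$ and $(C_Q)$ be $\Theta$-admissible, the first with counter zero. Suppose that $C_Q$ dominates each of the kernels
$$\one,\qquad B_Q,\qquad\frac1{K\rho_Q(x)\rho_Q(x')}\int F(x,y)F(x',y)\,d\mu^a_Q(y).$$
Then for every $\tau>0$,
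$$\sum_{Q\in\cT}|Q|\int N_\tau\big(F(\cdot,y)\mu_Q,B_Q^{\circ n}\big)\,d\mu^a_Q(y)\lesssim\big(\Theta\log(K+1/\tau)\big)^c|Q_\cT| .$$
\end{proposition}

\begin{proof}
Apply Lemma \ref{lem:majorant} with $k$ a large multiple of $\log(\Theta(K+1/\tau))$. The hypotheses pass to subtrees, so by the restarting principle it suffices to sum over $\cT_0$. Put $\Theta_1=72k^3\Theta$, $\lambda=36k^22^{-k}\Theta$, and $\sigma_y=F(\cdot,y)\mu_Q$.

First we treat $A_Q$ in place of $B_Q$. Let $\gamma$ be its counter, and set
$$\cB_Q:=\int\Big(\cF_\tau(\sigma_y,A_Q^{\circ n})+\Theta_1^n\int\gamma_Q\,d\sigma_y\Big)d\mu^a_Q(y),\qquad0\leq\cB_Q\lesssim\Theta_1^{n+2}.$$
As in the proof of \eqref{eq:box}, the value $\cB_{Q'}$ can only decrease if $A_{Q'},\gamma_{Q'}$ are replaced by $A_Q,\gamma_Q$. By \eqref{eq:trans} the intervals $I_v(Q')$ and $I_a(Q')$ of a random child are independent. Hence \eqref{eq:gap} gives
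\begin{equation}\label{eq:frozen}
\int N_\tau(\sigma_y,A_Q^{\circ n})\,d\mu^a_Q(y)\leq2\,\Box\cB_Q .
\end{equation}

Now fix $Q\in\cT_0$ and omit it from the notation. On $\LL^2(\mu)$ let $T=\lambda(A+\lambda)^{-1}$ and $L_1=TBT$. From $B\leq A+\lambda$ we get $L_1\leq\lambda$ and $(1-T)B(1-T)\leq A$. Therefore
$$B\leq2A+2L_1,\qquad L_1\leq2A+2B .$$
Put
$$L=(A+L_1)^{\circ n}-A^{\circ n},\qquad H=A+C,\qquad M=H^{\circ(n+1)},\qquad\tau'=\tau/K .$$
Then $L\geq0$ and
$$B^{\circ n}\lesssim A^{\circ n}+L\lesssim H^{\circ n}\leq M .$$
By \eqref{eq:schur}, the norm of $L$ on $\LL^2(\mu)$ is $O(\lambda\Theta_1^{n-1})$. The measures $m$ and $\sigma_y$ are at most $2K\mu$. So our choice of $k$ ensures $L\leq\tau'$ on $\LL^2(m)$ and on every $\LL^2(\sigma_y)$.

On $\LL^2(\sigma_y)$, Lemma \ref{lem:matrix}(d) gives
\begin{equation}\label{eq:highlow}
N_\tau(\sigma_y,B^{\circ n})\lesssim N_\tau(\sigma_y,A^{\circ n})+\tr(U_yhLh),\qquad U_y:=R_\tau(A^{\circ n})+L/\tau .
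\end{equation}
Here $0\leq U_y\leq2$ and $U_y\lesssim H^{\circ n}/\tau$. The $y$-average of the last trace equals $\tr(UhLh)$ on $\LL^2(m)$, where
$$U(x,x')=\frac1{\rho(x)\rho(x')}\int U_y(x,x')F(x,y)F(x',y)\,d\mu^a(y).$$
We have $0\leq U\leq2$, since
$$\langle Uf,f\rangle_{\LL^2(m)}=\int\langle U_yf,f\rangle_{\LL^2(\sigma_y)}\,d\mu^a(y)\leq2\int f^2\rho\,d\mu .$$
Schur's theorem also gives $U\lesssim K\tau^{-1}H^{\circ n}\circ C\leq M/\tau'$. Lemma \ref{lem:matrix}(d) now yields $U\lesssim R_{\tau'}(M)$ and $L\lesssim\tau'R_{\tau'}(M)$ on $\LL^2(m)$, whence
$$\tr(UhLh)\lesssim N_{\tau'}(m,H^{\circ(n+1)}).$$
The family $(H_Q)$ is $2\Theta_1$-admissible, with the sum of the two counters. The proof of Proposition \ref{prop:product} applies verbatim with $n+1$ in place of $n$. Together with \eqref{eq:frozen}, \eqref{eq:highlow}, and \eqref{eq:telescope}, this finishes the proof.
\end{proof}

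\section{A single tree estimate}\label{sec:tree}

\begin{proposition}[Single tree estimate]\label{prop:tree}
Suppose that $S$ is not contained in an edge. Let $\cT$ be a tree, let $0<\delta\leq\delta_e\leq1$, and let $0\leq F_e\leq1$ satisfy $[F_e]_Q\leq\delta_e$ for all $Q\in\cT$ and $e\in E$. Then for every $\theta\in\cP$,
$$\Lambda_\cT(\mathbf{F})\lesssim|Q_\cT|\,\big(\log(2/\delta)\big)^c\prod_{e\in E}\delta_e^{\theta_e}.$$
\end{proposition}

Taking geometric means, we may assume that $\theta$ is an extreme point of $\cP$. Call $e$ \emph{heavy} if $\theta_e>0$. By Balinski's theorem \cite{Ba}, the heavy edges of an extreme fractional matching form a vertex-disjoint union of single edges with $\theta_e=1$ and odd cycles with $\theta_e=1/2$. From now on, \emph{cycle} refers to these cycles. They occur only when $G$ is locally bipartite. The endpoints of an edge with $\theta_e=1$ are \emph{partners}, and the partner of $r$ is denoted $r^*$.

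Put $K=2/\delta$ and replace $F_e$ by $\delta_e^{-\theta_e}F_e$. Then $F_e\leq1$ if $e$ is not heavy, while for heavy $e$ we have $F_e^{1/\theta_e}\leq K$ and $[F_e^{1/\theta_e}]_Q\leq1$ on $\cT$. We must prove
\begin{equation}\label{eq:goal}
\Lambda_\cT(\mathbf{F})\lesssim(\log K)^c|Q_\cT| .
\end{equation}
Averaging over small $q$-adic cells preserves these hypotheses. By approximation we may thus work with step functions, as in Section \ref{sec:bellman}.

\subsection{Weights and spectral decompositions}

For $x\in I_v(Q)$ let $\rho^v_Q(x)$ be the smallest of the numbers $1,2,4,\ldots$ such that
$$\int F_{va}(x,y)^{1/\theta_{va}}\,d\mu^a_{\widetilde Q}(y)\leq\rho^v_Q(x)$$
for all heavy edges $va$ and all squares $Q\subseteq\widetilde Q\subseteq Q_\cT$. Then $\rho^v_Q\leq2K$ and $\rho^v_Q\leq\rho^v_{Q'}\leq2q\rho^v_Q$. Put $m^v_Q=\rho^v_Q\mu^v_Q$.

For $z\in Q_\cT$ and $x=\pi_vz$, the supremum of the above integral over $\widetilde Q\ni z$ is a one-dimensional maximal function, evaluated at $(\pi_vz,\pi_az)$. It is at most $K$, so by the weak type inequality its mean over $Q_\cT$ is at most $1+\log K$. Hence $\sup_{Q\ni z}\rho^v_Q(\pi_vz)$ has mean $O(\log K)$. Its average over $Q$ dominates $|m^v_Q|$. Deleting the squares where some $|m^v_Q|$ exceeds a large multiple of $\log K$, along with their descendants, therefore leaves a large subtree. By the restarting principle we may assume
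$$1\leq|m^v_Q|\leq\Theta\quad\text{on }\cT\cup\cL(\cT),\qquad\text{where }\Theta\text{ is comparable to }\log K .$$
We write $A\lessapprox B$ for $A\lesssim\Theta^cB$.

Omitting $Q$ from the notation, put $f_{uv}=F_{uv}/(\rho^u\rho^v)^{\theta_{uv}}$, and put $\omega_e=f_e^{1/\theta_e}$ for heavy $e$. At each vertex either $\sum_{e\ni v}\theta_e=1$ or $\rho^v\equiv1$. Thus
\begin{equation}\label{eq:rows}
\cA_Q=\int\prod_ef_e\prod_vh^v\,dm^v,\qquad\qquad\int\omega_{uv}(x_u,x_v)\,dm^v(x_v)\leq1 .
\end{equation}

An integral without a specified measure will be taken over all free variables $x_v$, with respect to the $m^v$. A superfluous variable changes it by a factor between $1$ and $\Theta$. For a fractional matching $\vartheta$ supported on heavy edges, write $\omega^\vartheta=\prod_e\omega_e^{\vartheta_e}$. Finner's inequality \cite{Fi} states that $\int\prod_eg_e^{\vartheta_e}\leq\prod_e(\int g_e)^{\vartheta_e}$ on a product of probability spaces, provided each $g_e\geq0$ depends only on the variables in $e$. Applying it to the measures $m^v/|m^v|$ and using \eqref{eq:rows}, we get
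\begin{equation}\label{eq:marginal}
\int\omega^\vartheta\prod_{v\notin A}dm^v\lessapprox1\quad\text{pointwise, if }A\subseteq V\text{ contains no heavy edge}.
\end{equation}

At a selected vertex $r$ define kernels
\begin{align*}
B^r(x,x')&=1+\sum_{a:\,\theta_{ra}=0}\int f_{ra}(x,y)f_{ra}(x',y)\,dm^a(y),\\
C^r(x,x')&=B^r(x,x')+\sum_{a:\,\theta_{ra}>0}\frac{K^{1-2\theta_{ra}}}{(\rho^r(x)\rho^r(x'))^{\theta_{ra}}}\int F_{ra}(x,y)F_{ra}(x',y)\,d\mu^a(y),
\end{align*}
where $a$ runs over the neighbors of $r$. After multiplying $\Theta$ by a constant, both families are $\Theta$-admissible. Indeed, define $D_{Q'}$ as the change caused by replacing every $\mu^a_Q$ with $\mu^a_{Q'}$, while keeping the weights of $Q$. Then (A1) is clear and (A2) follows from \eqref{eq:trans}. Since the weights increase, (A3) holds with counter $0$ for $B^r$ and with counter $\log_2\rho^r$ for $C^r$.

We use two \emph{structures} at $r$, each consisting of a measure $\sigma$ and an operator $M$ on $\LL^2(\sigma)$:
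\begin{align*}
&\text{plain:}&&\sigma=m^r,&&M=(C^r)^{\circ n};\\
&\text{conditioned, if $r$ has a partner:}&&\sigma=\omega_{rr^*}(\cdot,x_{r^*})\,m^r,&&M=(B^r)^{\circ n}.
\end{align*}
For $j\geq0$ put $\tau_j=2^{-j}\Theta^{n+1}$, so that $\|M\|\leq\tau_0$. Let $\cN_j(Q)$ be the sum of $N_{\tau_j}(\sigma,M)$ over all $r\in S$ and both structures, where conditioned terms are integrated with respect to $m^{r^*}$. By scaling,
$$N_\tau\big(\omega_{rr^*}(\cdot,y)m^r,M\big)\,dm^{r^*}(y)=N_{\tau\rho^{r^*}(y)}\big(F_{rr^*}(\cdot,y)\mu^r,M\big)\,d\mu^{r^*}(y).$$
The weight $\rho^{r^*}$ takes its values in a fixed set of size $O(\log K)$. So Propositions \ref{prop:product} and \ref{prop:conditioned} give
$$\sum_{Q\in\cT}|Q|\,\cN_j(Q)\lesssim(\Theta+j)^c|Q_\cT| .$$
Let $J$ be an integer that is a large multiple of $\log K$, and put
$$\cN=\sum_{j\leq J}\cN_j+\sum_{j>J}2^{-(j-J)/2}\cN_j .$$
Then $\sum_{Q\in\cT}|Q|\cN(Q)\lessapprox|Q_\cT|$. We have reduced \eqref{eq:goal} to an inequality on a single square:
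\begin{equation}\label{eq:square}
|\cA_Q|\lessapprox\cN .
\end{equation}

Fix $r\in S$ and a structure at $r$. Let $P_j$ be the spectral projection of $M$ for $[0,\tau_j]$. Put $\Pi_j=P_j-P_{j+1}$ and $h^{(j)}=P_jhP_j$, so that $h^{(0)}=h$ and
\begin{equation}\label{eq:delta}
\Delta_j:=h^{(j)}-h^{(j+1)}=\Pi_jhP_j+P_{j+1}h\Pi_j .
\end{equation}
For $g\in\LL^2(\sigma)$ let $\nu_j(g)=\|\Pi_jhP_jg\|+\|\Pi_jhP_{j+1}g\|$. For a set $A$ of neighbors of $r$ put $\Gamma_A=\prod_{a\in A}f_{ra}(\cdot,x_a)$. This is a vector in $\LL^2(\sigma)$ depending on $(x_a)_{a\in A}$.

\begin{lemma}\label{lem:spectral}
If $A,A'$ are disjoint sets of neighbors of $r$ that do not contain its partner, then
$$\int\nu_j(\Gamma_A)^2\lesssim\cN_j,\qquad\int\big\langle\Gamma_A,h^{(j)}\Gamma_{A'}\big\rangle^2\lesssim\tau_j\cN_j .$$
In the plain structure one of the sets may contain the partner, at the cost of a factor $K$. In all these cases $P_j\Gamma_A=0$ for large $j$.
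\end{lemma}

\begin{proof}
The kernel $\int\Gamma_A\otimes\Gamma_A\prod_{a\in A}dm^a$ is the Schur product of the Gram kernels of the edges $ra$. Since $C^r\geq B^r\geq\one$, it is at most $M$, or at most $KM$ if $r^*\in A$. In particular $\Gamma_A$ is orthogonal to $\ker M$, which gives the last claim. Before integration in the conditioning variable, the two integrals are bounded by multiples of
$$\tr(\Pi_jhP_jMP_jh)\qquad\text{and}\qquad\tr(P_jMP_jhP_jMP_jh).$$
Now use $\Pi_j\leq3R_{\tau_j}(M)$ and $P_jMP_j\leq2\tau_jR_{\tau_j}(M)$.
\end{proof}

A \emph{splitting at $r$} is a partition of the neighbors of $r$, other than its partner, into two sides. Neither side may contain a heavy edge. If $r$ lies on a cycle, its two neighbors along that cycle must be on different sides.

A splitting exists, because it can be chosen separately on each component of the graph of heavy edges. Put partners on different sides. On the cycle through $r$, alternate along the path obtained by deleting $r$, which has an even number of vertices. On any other cycle, use a proper two-coloring of the neighbors of $r$.

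The purpose of a splitting is to write
$$\Phi_r:=\int h^r\prod_{a:\,ra\in E}f_{ra}\,dm^r(x_r)$$
as a matrix coefficient between two vectors, neither of which involves both ends of a heavy edge. A similar device underlies the argument of Kerenidis and de Wolf \cite{KW} in coding theory.

\begin{lemma}\label{lem:squarefunction}
Let $r\in S$, and let $\vartheta$ be a fractional matching supported on heavy edges that avoid $r$. Then $\int\Phi_r^2\,\omega^\vartheta\lessapprox\cN$.
\end{lemma}

\begin{proof}
Use the conditioned structure if $r$ has a partner, and the plain one otherwise. Let $A,A'$ be a splitting at $r$. Then $\Phi_r=\langle\Gamma_A,h\Gamma_{A'}\rangle$, and both vectors have norm at most $1$ by \eqref{eq:rows}. By \eqref{eq:delta},
$$|\Phi_r|\leq\sum_{j<J}\big(\nu_j(\Gamma_A)+\nu_j(\Gamma_{A'})\big)+\big|\big\langle\Gamma_A,h^{(J)}\Gamma_{A'}\big\rangle\big| .$$
The function $\nu_j(\Gamma_A)$ depends only on the variables in $A$ and possibly on $x_{r^*}$. These vertices span no heavy edge. Thus \eqref{eq:marginal} and Lemma \ref{lem:spectral} give $\int\nu_j(\Gamma_A)^2\omega^\vartheta\lessapprox\cN_j$, and likewise for $A'$. For the last term use $\omega^\vartheta\leq K^n\leq2^J$ and the second bound of Lemma \ref{lem:spectral}.
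\end{proof}

\subsection{Proof of \eqref{eq:square} when two selected vertices are not adjacent}

Let $u,v\in S$ be distinct and nonadjacent. Let $\vartheta$ be the restriction of $\theta$ to the edges that avoid both. Integrating first in $x_u$ and $x_v$, we obtain $|\cA_Q|\leq\int|\Phi_u||\Phi_v|\,\omega^\vartheta$. The Cauchy--Schwarz inequality and Lemma \ref{lem:squarefunction} give \eqref{eq:square}.

\subsection{Proof of \eqref{eq:square} for a selected triangle}\label{sub:triangle}

Since $S$ is not contained in an edge, the only remaining case is that it contains three pairwise adjacent vertices. We name them $u,v,w$ as follows.

If all three lie on one cycle, they cut it into three arcs. One arc has odd length, and we call its ends $u,v$. Otherwise one of the three vertices lies in a component of the heavy graph, possibly a single vertex, that contains neither of the other two. We call it $w$.

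In both cases there is a splitting at $w$ that separates $u$ from $v$. In the first case the alternating choice does so. In the second case, if $u,v$ are in the same component, they are either partners or adjacent vertices in a proper two-coloring. If they are in different components, we may swap the sides on one component.

Let $Z=V\setminus\{u,v,w\}$, and let $r,r',r''$ denote $u,v,w$ in any order. At $r$ use the conditioned structure if $r$ has a partner in $Z$, and the plain structure otherwise. Call the measure $\sigma_r$. Partition the neighbors of $r$, other than a partner in $Z$, into sets $A_{rr'}\ni r'$ and $A_{rr''}\ni r''$ by these rules.
\begin{itemize}
\item At $w$ use the splitting just found. At $v$ use any partition.
\item If $u$ is not on a cycle or $uw$ is heavy, put $A_{uw}=\{w\}$. Otherwise $A_{uw}$ consists of $w$ and one cycle neighbor of $u$ in $Z$. If possible, choose it to be a cycle neighbor of $w$ as well.
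\end{itemize}

Fix the variables in $Z$. Put $\alpha_{rr'}(x_r)=\prod_{z\in A_{rr'}\cap Z}f_{rz}(x_r,x_z)$, and let $T_{rr'}\colon\LL^2(\sigma_{r'})\to\LL^2(\sigma_r)$ have kernel $\alpha_{rr'}f_{rr'}\alpha_{r'r}$. Let $W$ be the product of $f_e$ over the heavy edges inside $Z$. Then
$$|\cA_Q|\leq\int W\,|\ft(h,h,h)|,\qquad\ft(D_u,D_v,D_w):=\tr(D_uT_{uv}D_vT_{vw}D_wT_{wu}).$$
Each argument of $\ft$ refers to the structure at its own vertex. We decompose
\begin{equation}\label{eq:four}
\begin{split}
\ft(h,h,h)={}&\sum_{j<J}\Big(\ft(h,h,\Delta_j)+\ft(\Delta_j,h,h^{(J)})+\ft(h^{(J)},\Delta_j,h^{(J)})\Big)\\
&+\sum_{j\geq J}\Big(\ft(\Delta_j,h^{(j)},h^{(j)})+\ft(h^{(j+1)},\Delta_j,h^{(j)})\\
&\hspace{4.5cm}+\ft(h^{(j+1)},h^{(j+1)},\Delta_j)\Big).
\end{split}
\end{equation}
The second sum telescopes to $\ft(h^{(J)},h^{(J)},h^{(J)})$ by the last claim of Lemma \ref{lem:spectral}. Define
$$X^j_{rr'}=\Big(\int\nu_j(\Gamma_{A_{rr'}})^2\alpha_{r'r}^2\,d\sigma_{r'}\Big)^{1/2},\qquad Y^i_r=\|T_{r'r}h^{(i)}T_{rr''}\|_{\mathrm{HS}} .$$
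Suppose $D_r=\Delta_j$, $D_{r'}=h^{(i')}$, and $D_{r''}=h^{(i'')}$. Insert the two summands of \eqref{eq:delta} and use $|\tr(ADB)|\leq\|A\|_{\mathrm{HS}}\|D\|\|B\|_{\mathrm{HS}}$. This gives
\begin{equation}\label{eq:XY}
|\ft(D_u,D_v,D_w)|\leq X^j_{rr'}Y^{i''}_{r''}+X^j_{rr''}Y^{i'}_{r'} .
\end{equation}

Since $f_e\leq K$, Lemma \ref{lem:spectral} gives the crude estimate
$$\int WX^j_{rr'}Y^i_{r''}\lessapprox K^c\,2^{-i/2}(\cN_i+\cN_j),$$
with $c$ independent of $J$. Take $J$ so large that $2^{J/2}\geq K^c$. Then all products with $i\geq J$ that arise from \eqref{eq:four} and \eqref{eq:XY} have total $\lessapprox\cN$. It remains to prove, for $j<J$,
\begin{equation}\label{eq:two}
\int W|\ft(h,h,\Delta_j)|\lessapprox\cN,\qquad\qquad\int WX^j_{uw}Y^0_v\lessapprox\cN .
\end{equation}

Let $a,a'$ be the cycle neighbors of $u$ in $A_{uw}\cap Z$ and $A_{uv}\cap Z$, respectively. Let $b,b'$ be those of $w$ in $A_{wu}\cap Z$ and $A_{wv}\cap Z$. Each of these four sets contains at most one such vertex. If $u$ has a partner in $Z$, let $a=a'=u^*$ instead. If $w$ has a partner, let $b=b'=w^*$. Factors referring to a vertex that does not exist are omitted. With these conventions,
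\begin{equation}\label{eq:alphas}
\alpha_{uv}^2\sigma_u\leq\omega_{ua'}m^u,\qquad\alpha_{wu}^2\sigma_w\leq\omega_{wb}m^w,\qquad\alpha_{wv}^2\sigma_w\leq\omega_{wb'}m^w .
\end{equation}
Note also that the kernel of $T_{uv}hT_{vw}$ is $\alpha_{uv}\Phi_v\alpha_{wv}$.

\smallskip\noindent\emph{The first estimate in \eqref{eq:two}.}
Consider the summand $\Pi_jhP_j$ of $\Delta_j$. Let $\theta'$ be the restriction of $\theta$ to the edges that avoid $v$ and $w$. Writing out the trace and taking absolute values, we bound its contribution by
$$\iint\big|(\Pi_jhP_j\Gamma_{A_{wu}})(x_w)\big|\,\alpha_{wv}\,|\Phi_v|\,\omega^{\theta'}\,d\sigma_w(x_w)\prod_{z\in Z\cup\{u\}}dm^z .$$
We write $2\theta'=\vartheta_1+\vartheta_2$. If $b'$ is a cycle neighbor of $w$, its component in the heavy graph with $v,w$ deleted is a path starting at $b'$. Along this path let $\vartheta_1=1,0,1,\ldots$ and $\vartheta_2=0,1,0,\ldots$. On all other edges let $\vartheta_1=\vartheta_2=\theta'$. By Cauchy--Schwarz and \eqref{eq:alphas}, the integral is at most
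$$\Big(\int\nu_j(\Gamma_{A_{wu}})^2\,\omega^{\vartheta_1}\Big)^{1/2}\Big(\int\Phi_v^2\,\omega_{wb'}\,\omega^{\vartheta_2}\Big)^{1/2}.$$
The first factor is $\lessapprox\cN^{1/2}$ by \eqref{eq:marginal} and Lemma \ref{lem:spectral}, because $A_{wu}$ is a side of a splitting. The vector $\vartheta_2$ vanishes on all edges at $w$ and at $b'$. Adding the edge $wb'$ with weight $1$ therefore gives a fractional matching that avoids $v$, and Lemma \ref{lem:squarefunction} bounds the second factor.

This argument did not use the partitions at $u$ and $v$. After transposition it applies to the summand $P_{j+1}h\Pi_j$, with $u$ and $v$ interchanged.

\smallskip\noindent\emph{The second estimate in \eqref{eq:two}.}
We first check that $a\neq b$ and $a'\neq b'$. An equality is possible only if $u,w$ lie on the same cycle. If $a=b$, the side $A_{wu}$ would contain the heavy edge $ua$. Suppose $a'=b'$. If $uw$ is heavy, the cycle is the triangle $u,w,a'$, which contradicts our choice of $w$. If $uw$ is not heavy, then $a$ was chosen to be another common cycle neighbor of $u$ and $w$, so the cycle has length four. This is also impossible.

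By \eqref{eq:alphas},
$$(X^j_{uw})^2\leq\xi(x_a,x_b):=\int\nu_j(\Gamma_{A_{uw}})^2\,\omega_{wb}\,dm^w(x_w).$$
The function $\nu_j(\Gamma_{A_{uw}})$ depends only on $x_w$ and $x_a$. Integrating first in $x_b$, we get $\int\xi\lessapprox\cN$ from \eqref{eq:rows} and Lemma \ref{lem:spectral}.

The heavy edges inside $Z$ form whole components of the heavy graph, together with paths left over from the cycles through $u,v,w$. We write $W^2=W_1W_2$. On whole components put $f_e$ into both factors. On the paths put $\omega_e=f_e^2$ into $W_1$, with one exception: if $a$ and $b$ lie on the same path, then one of its edges goes into $W_2$ instead.

Each path in $W_1$ now contains at most one of $a,b$. Its other vertices can be integrated out one at a time, starting from the ends, by \eqref{eq:rows}. The whole components are handled by \eqref{eq:marginal}. Hence $\int\xi\,W_1\lessapprox\cN$.

In the exceptional case $a,b$ are the two ends of their path. The only cycle edges leaving it are $ua$ and $wb$, so it contains neither $a'$ nor $b'$. In all cases, therefore, $\omega_{ua'}\omega_{wb'}W_2=\omega^\vartheta$ for a fractional matching $\vartheta$ that avoids $v$. By \eqref{eq:alphas} and Lemma \ref{lem:squarefunction},
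$$\int(Y^0_v)^2\,W_2\leq\int\Phi_v^2\,\omega_{ua'}\omega_{wb'}W_2\lessapprox\cN .$$
Cauchy--Schwarz completes the proof of \eqref{eq:two}, and with it the proof of Proposition \ref{prop:tree}.

\section{Completing the proofs of the main theorems}\label{sec:complete}

By splitting into real and imaginary, positive and negative parts, it suffices to prove the upper bounds for nonnegative functions.

\begin{proof}[Proof of Theorem \ref{thm:sparse}]
Suppose first that $[F_e^{d_e}]_Q\leq1$ on a tree $\cT$. Decompose $F_e=\sum_{j\geq0}2^jF_{e,j}$ according to the sets $\{F_e\leq1\}$ and $\{2^{j-1}<F_e\leq2^j\}$, $j\geq1$. Then $0\leq F_{e,j}\leq1$ and $[F_{e,j}]_Q\leq\min\{1,2^{-(j-1)d_e}\}$. Since $d_e\theta_e>1$, Proposition \ref{prop:tree} gives
\begin{equation}\label{eq:treed}
\Lambda_\cT(\mathbf{F})\lesssim|Q_\cT|\sum_{(j_e)}\big(1+\max_ej_e\big)^c\prod_e2^{j_e(1-d_e\theta_e)}\lesssim|Q_\cT| .
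\end{equation}

Every finite subset of $\cC$ lies in a tree. Let $Q_0$ be its root. Stop at the maximal squares $Q$ where $[F_e^{d_e}]_Q>2|E|\,[F_e^{d_e}]_{Q_0}$ for some $e$. They cover at most half of $Q_0$. By \eqref{eq:treed} and homogeneity, the squares not contained in a stopping square contribute $\lesssim|Q_0|\prod_e[F_e^{d_e}]_{Q_0}^{1/d_e}$. Repeat inside each stopping square. The roots obtained form a sparse collection, and \eqref{eq:sparse} follows. If $G$ is locally bipartite and all the vertex sums are less than $1$, we can take $\theta_e=(1+\varepsilon)/d_e$ for a small $\varepsilon>0$.

Now suppose $\beta:=\sum_{e\ni v}1/d_e>1$. Then $v$ has two distinct neighbors $a,a'$. For each vertex $r$ choose a $q$-adic interval $U_r\subseteq[0,1)$ of length $q^{-2}$. Its first digit is chosen so that $h_r$ does not vanish there. Its second digit is $1$ for $r=a'$ and $0$ otherwise. Shrink $U_v$ to a subinterval of length $\varepsilon$, and put $F_{rr'}=\one_{U_r\times U_{r'}}$. Then $|\cA_{[0,1)^2}|$ is a fixed positive multiple of $\varepsilon$.

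Let $Q$ have side at most $q^{-2}$. If $[F_{va}]_Q\neq0$, then \eqref{eq:trans} forces the second pair of digits of $Q$ to be $(0,0)$, and so $[F_{va'}]_Q=0$. Hence only the unit square, its children, and its ancestors contribute to the right side of \eqref{eq:sparse}. Each contributes at most $\varepsilon^\beta|Q|^{1-\sum_e1/d_e}$, for a total of $O(\varepsilon^\beta)$. Letting $\varepsilon\to0$ disproves \eqref{eq:sparse}.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:main}]
Assume that $S$ is not contained in an edge. Suppose some $\theta\in\cP$ satisfies $\theta_e>1/p_e$ for all $e$, and choose $1/p_e<1/d_e<\theta_e$. By sparseness, the right side of \eqref{eq:sparse} is at most
$$2\int_{\mathbb{R}_+^2}\prod_e\sup_{Q\ni z}\big[F_e^{d_e}\big]_Q^{1/d_e}\,dz .$$
H\"older's inequality and the maximal theorem give \eqref{eq:main}.

If $G$ has two disjoint edges $e',e''$, such a $\theta$ exists. The vector $(1/p_e)_e$ is a convex combination of single edges with positive coefficients. Subtract a small $\varepsilon$ from the coefficients of $\{e'\}$ and $\{e''\}$, and give the matching $\{e',e''\}$ the coefficient $\varepsilon$. The vector is unchanged, and the coefficients now add up to $1-\varepsilon$. So $\theta_e=1/((1-\varepsilon)p_e)$ works. If $G$ is a triangle, it is locally bipartite and every vertex sum $\sum_{e\ni v}1/p_e$ is less than $1$, so again $\theta$ exists.

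The only other graphs are stars. Let $v$ be the center. Two of the outer vertices are selected. Integrating out the outer vertices first, we get
$$\Lambda_\cC(\mathbf{F})\leq\int_{\mathbb{R}_+^2}\sum_{Q\ni z}\prod_{a\neq v}\Big|\int F_{va}(\pi_vz,y)\,h^a_Q(y)\,d\mu^a_Q(y)\Big|\,dz .$$
Take the $\ell^2$ norm in $Q$ for two selected vertices $a$, and the supremum for the others. This produces one-dimensional $q$-adic square functions and maximal functions in the second variable, evaluated at $(\pi_vz,\pi_az)$. They are bounded on $\LL^p$ for $1<p<\infty$, and \eqref{eq:main} follows.

Conversely, let $S\subseteq e_0$, and put $F_e=\one_{[0,1)^2}$ for $e\neq e_0$. If $S=\emptyset$, the same choice for $F_{e_0}$ gives $\Lambda_\cC=\infty$. Otherwise let $g_k$ be the function on $[0,1)^2$ equal to the product, over $v\in S$, of $h_v$ evaluated at the $k$-th digit of $x_v$. The $g_k$ are independent, bounded by $1$, and of mean zero. So $F_{e_0}=N^{-1/2}(g_1+\dots+g_N)$ is bounded in $\LL^{p_{e_0}}$ uniformly in $N$. On every square of the first $N$ generations in $[0,1)^2$ we have $\cA_Q=N^{-1/2}\|g_1\|_{\LL^2}^2$. Thus $\Lambda_\cC\geq N^{1/2}\|g_1\|_{\LL^2}^2$, and \eqref{eq:main} fails.
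\end{proof}

\section{An example that illustrates the proof}\label{sec:example}

Let $G$ be the complete graph on $u,v,w,z$, with $q=3$ and the four maps $i$, $j$, $i+j$, $i-j$. Let $S=\{u,v,w\}$, and let $\theta$ be the matching $\{uv,wz\}$. Proposition \ref{prop:tree} claims the bound $\delta_{uv}\delta_{wz}$, up to logarithms. The normalized functions $\omega_{uv}$ and $\omega_{wz}$ may be as large as a power of $1/\delta$. In the main terms we may therefore use only their row and column integrals.

Consider first
$$\Phi_v=\big\langle f_{vw}(\cdot,x_w),\,h\,f_{vz}(\cdot,x_z)\big\rangle_{\LL^2(\omega_{uv}(x_u,\cdot)m^v)}.$$
The large function $\omega_{uv}$ has become part of the measure, which is why Proposition \ref{prop:conditioned} is needed. Up to a remainder, \eqref{eq:delta} bounds $|\Phi_v|$ by a function of $(x_u,x_w)$ plus a function of $(x_u,x_z)$. Neither sees both ends of $wz$. So $\omega_{wz}$ can be integrated out, and $\int\Phi_v^2\,\omega_{wz}\lessapprox\cN$.

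In Subsection \ref{sub:triangle}, the vertices $u,v$ carry the plain structure and $w$ is conditioned on $x_z$. We have $W=1$, $A_{wu}=\{u\}$, $A_{uw}=\{w\}$, and $b=b'=z$. The two main terms estimated there are at most $(\int\Phi_v^2\,\omega_{wz})^{1/2}$ times
$$\Big(\int\nu_j\big(f_{wu}(\cdot,x_u)\big)^2\Big)^{1/2}\qquad\text{and}\qquad\Big(\int\nu_j\big(f_{uw}(\cdot,x_w)\big)^2\omega_{wz}\Big)^{1/2},$$
respectively. Both factors are $\lessapprox\cN^{1/2}$. The order of the decomposition \eqref{eq:four} ensures that $\nu_j$ falls on the large edge $uv$ only in terms that also contain a small factor $2^{-J/2}$.

\section{Several remarks}\label{sec:remarks}

\subsection{Exponents outside the open simplex}

Let $G$ be locally bipartite and suppose that $S$ is not contained in an edge. The first paragraph of the proof of Theorem \ref{thm:main} also gives \eqref{eq:main} when some $p_e$ are infinite, provided $\sum_{e\ni v}1/p_e<1$ for every $v$.

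Theorem \ref{thm:sparse} also yields estimates beyond the Banach range. Fix an edge $e_0$ and finitely many coefficients $|\epsilon_Q|\leq1$. Given $(F_e)_{e\neq e_0}$, define a function $T$ by $\int TF_{e_0}=\sum_Q\epsilon_Q|Q|\cA_Q(\mathbf{F})$. Suppose that
$$\sum_{e\ni v,\ e\neq e_0}\frac1{p_e}<1\quad\text{for every }v,\qquad\frac1p:=\sum_{e\neq e_0}\frac1{p_e}\geq1 .$$
Then $\|T\|_{\LL^p}\lesssim\prod_{e\neq e_0}\|F_e\|_{\LL^{p_e}}$, uniformly in the coefficients.

To see this, choose $d_e<p_e$ for $e\neq e_0$ and a large $d_{e_0}$, so that \eqref{eq:sparse} holds. Put $\mathcal{M}=\sup_Q\one_{Q_{e_0}}\prod_{e\neq e_0}[|F_e|^{d_e}]_Q^{1/d_e}$. Testing \eqref{eq:sparse} with $F_{e_0}=\overline{\operatorname{sgn}T}\,\mathcal{M}^{p-1}$ gives $\int|T|\mathcal{M}^{p-1}\lesssim\int\mathcal{M}^p$. H\"older's inequality then gives $\int|T|^p\lesssim\int\mathcal{M}^p$, and the maximal theorem finishes the argument.

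\subsection{What remains open}

Theorem \ref{thm:main} covers every graph, but Theorem \ref{thm:sparse} is shown to be sharp only for locally bipartite ones. We expect that $\cP$ can always be replaced by the set of all fractional matchings. Our proof stops when an odd cycle of heavy edges lies among the neighbors of a selected vertex, since no splitting exists there. This cannot happen for $q=2$.

We do not decide \eqref{eq:sparse} when the largest vertex sum equals $1$. There we have only Proposition \ref{prop:tree}, with its logarithmic loss, whereas \cite[Proposition 3.1]{K11} has no loss at one such point for each complete bipartite graph. We also do not claim that the quasi-Banach range above is optimal, and we have not treated continuous kernels or functions of more than two variables.

\end{document}
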